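\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dvg}{\mathrm{div}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\S}{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The renormalized volume via a monotonicity formula]{The renormalized volume of a Ricci-flat ALE space \\ via a monotonicity formula}
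\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biquard and Hein proved that a $4$-dimensional Ricci-flat ALE space has a finite renormalized volume, which is negative unless the space is a flat cone. We give a short proof that needs neither special coordinates nor an expansion of the metric. It rests on the fact that the Heintze-Karcher deficit is monotone along the constant mean curvature foliation of the end. We also obtain a formula for the renormalized volume in arbitrary ALE coordinates.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Ricci-flat asymptotically locally Euclidean (ALE) spaces model the singularities that form in noncollapsed sequences of Einstein $4$-manifolds. The hyper-K\"ahler ones, beginning with the Eguchi-Hanson metric \cite{EH}, were constructed and classified by Kronheimer \cite{Kro1,Kro2}. Biquard-Hein \cite{BH} discovered a volume inequality that holds without any assumption on the holonomy. The purpose of this note is to prove their theorem by elementary means.

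By an \emph{ALE space} we mean a complete connected Riemannian $4$-orbifold $(M,g)$ with finitely many singular points, possibly none, whose end has the following form. There are a compact set $K$, a finite group $\Gamma \subset \SO(4)$ acting freely on $\S^3$, and a diffeomorphism $\Phi: (\R^4 \setminus B_1(0))/\Gamma \to M \setminus K$ with
\begin{equation}\label{eq:ale}
|\nabla^k_{g_0}(\Phi^*g - g_0)|_{g_0} = O(r^{-4-k}) \quad (k = 0,1,2,\ldots).
\end{equation}
Here $g_0$ is the flat metric. For Ricci-flat metrics, the rate $4$ is the one provided by Bando-Kasue-Nakajima \cite{BKN}. We write $L = \S^3/\Gamma$ and $\sigma = |L|$, so that $\vol_{g_0}(B_\rho(0)/\Gamma) = \sigma\rho^4/4$.

If $\Gamma \neq \{1\}$, then by Chodosh-Eichmair-Volkmann \cite[Thm 1]{CEV} the end of $M$ carries a canonical foliation by hypersurfaces of constant mean curvature (CMC). Far out, its leaves are the only CMC hypersurfaces of the form $r = R(1+f)$ with $R$ a large constant and $f$ a uniformly small function on $L$. Let $\Sigma_\rho$ $(\rho > \rho_0)$ be the leaf of mean curvature $3/\rho$, and let $\Omega_\rho$ be the compact domain that it bounds. We allow ourselves to increase $\rho_0$ when necessary.

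The theorem in question is the following.

\begin{mtheorem}[Biquard-Hein]\label{th:main}
For every $4$-dimensional Ricci-flat {\rm ALE} space $(M,g)$ with $\Gamma \neq \{1\}$, the following statements hold.

{\rm (1)} The renormalized volume
$$\cV := \lim_{\rho\to\infty}\big(\vol_g(\Omega_\rho) - \vol_{g_0}(B_\rho(0)/\Gamma)\big)$$
exists and is finite.

{\rm (2)} One has $\cV \leq 0$, and $\cV = 0$ exactly when $(M,g)$ is isometric to $(\R^4/\Gamma,g_0)$.
\end{mtheorem}

The sign of $\cV$ enters the obstructions to desingularizing Einstein orbifolds; see Ozuch \cite{Ozu} and Yao \cite{Yao}.

The difficulty is that the rate in \eqref{eq:ale} is critical: on its own, it bounds the volume difference only by $O(\log\rho)$. Biquard and Hein overcome this by expanding $g$ in Bianchi gauge, classifying the possible $r^{-4}$ terms with the help of representation theory and a computer calculation, and removing the unwanted terms by a further change of gauge. They then find $\cV$ in the expansion of a global solution of $\Delta u = 8$. Wang-Yin \cite{WY} extended the theorem to higher dimensions. They do the linear algebra by hand and, taking up \cite[Remark 3.1]{BH}, deduce the sign of $\cV$ from an inequality of Ros \cite{Ros}. In both papers, most of the work goes into a normal form for the leading term of $g - g_0$.

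Our proof does not involve this term, or even its existence. We work instead with the \emph{deficit}
$$D(\rho) := \frac{\rho}{4}|\Sigma_\rho| - \vol_g(\Omega_\rho).$$
Integrating the Jacobi equation of the foliation over a leaf shows that the derivatives of $D(\rho)$ and of $\rho^{-3}|\Sigma_\rho|$ are \emph{quadratic} in the trace-free second fundamental form. Hence they have a sign, and they decay much faster than \eqref{eq:ale} suggests. This gives the following result.

\begin{mtheorem}\label{th:mono}
In the setting of Theorem \ref{th:main}, the function $D$ is nondecreasing and bounded on $(\rho_0,\infty)$, and
\begin{equation}\label{eq:compare}
\vol_g(\Omega_\rho) - \vol_{g_0}(B_\rho(0)/\Gamma) = -D(\rho) + O(\rho^{-4}).
\end{equation}
\end{mtheorem}

Thus $\cV$ exists, and $\cV \leq -D(\rho)$ for every $\rho > \rho_0$. The remaining ingredient is the classical inequality $D(\rho) \geq 0$ of Heintze-Karcher \cite{HK} and Ros \cite{Ros}, whose short proof we include because $M$ may be an orbifold. Monotonicity also settles the case $\cV = 0$, since it forces equality in this inequality on every leaf.

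The tools are old, and our contribution is to apply them to $\cV$. Second variation along CMC hypersurfaces is the standard way of proving concavity of isoperimetric profiles, as in Bavard-Pansu \cite{BP} and Bray \cite{Bray}. The monotonicity of $\rho^{-3}|\Sigma_\rho|$ is a Riemannian counterpart of the monotonicity of Fischer-Moncrief's reduced Hamiltonian in general relativity \cite{FM} (see also \cite{And}). The proof of $D \geq 0$ follows Reilly \cite{Rei} and Ros \cite{Ros}, and the same integration by parts is used in \cite{BH}. Apart from textbook material, the only outside inputs are the uniqueness of the foliation, which is already needed to state Theorem \ref{th:main}, and the fact that complete flat orbifolds are quotients of Euclidean space. We do not recover the normal forms of \cite{BH,WY}, which have other uses.

Theorem \ref{th:main} is proved in Sections \ref{sec:foliation} and \ref{sec:inequality}. In Section \ref{sec:coordinates} we add a byproduct, which allows one to compute $\cV$ without locating the CMC leaves.

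\begin{mtheorem}\label{th:chart}
In the setting of Theorem \ref{th:main}, take any $\Phi$ satisfying \eqref{eq:ale}. Let $H$ be the mean curvature of $S_\rho = \Phi(\partial B_\rho(0)/\Gamma)$, and let $U_\rho$ be the compact domain bounded by $S_\rho$. Then
$$\cV = \vol_g(U_\rho) - \frac34\int_{S_\rho}\frac{1}{H} + O(\rho^{-4}).$$
\end{mtheorem}

As an illustration, we rederive Biquard and Hein's value of $\cV$ for Kronheimer's spaces.

\section{Asymptotics of the CMC foliation}
\label{sec:foliation}

From now on $(M,g)$ is as in Theorem \ref{th:main}, and we use $\Phi$ to identify the ends of $M$ and $\R^4/\Gamma$. Let $\nu$ be the outward unit normal of $\Sigma_\rho$, let $\II$ be its second fundamental form, and let $\II_0$ be the trace-free part of $\II$. The \emph{lapse} $\varphi$ is the speed of the family $\rho \mapsto \Sigma_\rho$ in the direction $\nu$.

\subsection{Rough estimates for the leaves}

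We first record what the construction of the foliation in \cite{CEV} gives under the assumption \eqref{eq:ale}. The Ricci curvature plays no role here.

\begin{lemma}\label{l:rough}
The leaves depend smoothly on $\rho$, and
$$\varphi = 1 + O(\rho^{-4}), \quad \rho^{-3}|\Sigma_\rho| = \sigma + O(\rho^{-4}), \quad |\II_0| = O(\rho^{-5}).$$
\end{lemma}

\begin{proof}
On the annulus $\{\frac12 \leq r \leq 2\} \subset \R^4/\Gamma$, let $g_\rho$ be the pullback of $\rho^{-2}g$ under $x \mapsto \rho x$. Its Cartesian components are $g_{ij}(\rho x)$. By \eqref{eq:ale}, both $g_\rho - g_0$ and $\rho\,\partial_\rho g_\rho$ are $O(\rho^{-4})$ in every $C^k$ norm.

Given a $C^6$ metric $\gamma$ near $g_0$ and a small function $f \in C^{2,\alpha}(L)$, let $\cH(\gamma,f) \in C^{0,\alpha}(L)$ be the mean curvature of the graph $r = 1+f$ with respect to $\gamma$. The map $\cH$ is of class $C^2$, we have $\cH(g_0,0) = 3$, and the derivative in $f$ at this point is $-(\Delta_L + 3)$. The kernel of this operator consists of the $\Gamma$-invariant linear functions on $\R^4$. It is zero because $\Gamma$ is nontrivial and acts freely on $\S^3$, so the operator is invertible. The implicit function theorem gives a $C^1$ map $F$ with $F(g_0) = 0$ and $\cH(\gamma,F(\gamma)) = 3$. The functions $f_\rho := F(g_\rho)$ therefore satisfy
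\begin{equation}\label{eq:graph}
\|f_\rho\|_{C^{2,\alpha}} + \|\rho\,\partial_\rho f_\rho\|_{C^{2,\alpha}} = O(\rho^{-4}).
\end{equation}
Since $g$ is smooth, elliptic regularity shows that $f_\rho(x)$ is smooth in $(\rho,x)$.

The graph $r = \rho(1+f_\rho)$ has mean curvature $3/\rho$ in $(M,g)$, so it equals $\Sigma_\rho$ by uniqueness. By \eqref{eq:graph}, the unit normal, induced metric and second fundamental form of the graph $r = 1+f_\rho$ with respect to $g_\rho$ differ by $O(\rho^{-4})$ from those of $L$ with respect to $g_0$. Scaling back gives the estimates for $|\Sigma_\rho|$ and $\II_0$, and also $\varphi = (1 + f_\rho + \rho\,\partial_\rho f_\rho)\,g(\partial_r,\nu) = 1 + O(\rho^{-4})$.
\end{proof}

In particular, we may assume that $\varphi > 0$ for all $\rho > \rho_0$.

\subsection{Proof of Theorem \ref{th:mono}}

Put $A(\rho) = |\Sigma_\rho|$ and $V(\rho) = \vol_g(\Omega_\rho)$. As the mean curvature of $\Sigma_\rho$ is $3/\rho$, the first variation formulas for volume, area and mean curvature read
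\begin{equation}\label{eq:variation}
V' = \int_{\Sigma_\rho}\varphi, \qquad A' = \frac{3}{\rho}V', \qquad \frac{3}{\rho^2} = \Delta_{\Sigma_\rho}\varphi + \big(|\II|^2 + \Ric(\nu,\nu)\big)\varphi.
\end{equation}
In the last equation we substitute $\Ric = 0$ and $|\II|^2 = 3\rho^{-2} + |\II_0|^2$, multiply by $\rho^2/3$, and integrate over $\Sigma_\rho$. The result is
\begin{equation}\label{eq:key}
A - V' = E, \quad\text{where}\quad E(\rho) := \frac{\rho^2}{3}\int_{\Sigma_\rho}|\II_0|^2\varphi.
\end{equation}
By Lemma \ref{l:rough}, we have $E \geq 0$ and $E = O(\rho^2\cdot\rho^{-10}\cdot\rho^3) = O(\rho^{-5})$. Combining \eqref{eq:key} with $\rho A' = 3V'$, we find
\begin{equation}\label{eq:mono}
D' = \frac14 A + \frac34 V' - V' = \frac14 E, \qquad (\rho^{-3}A)' = 3\rho^{-4}(V' - A) = -3\rho^{-4}E.
\end{equation}

The first identity shows that $D$ is nondecreasing and bounded. Since $\rho^{-3}A \to \sigma$, integrating the second one from $\rho$ to $\infty$ gives $\rho^{-3}A = \sigma + O(\rho^{-8})$. Hence
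$$V - \frac{\sigma\rho^4}{4} = -D + \frac{\rho^4}{4}(\rho^{-3}A - \sigma) = -D + O(\rho^{-4}),$$
which is \eqref{eq:compare}. \hfill $\Box$

\section{The volume inequality}
\label{sec:inequality}

\subsection{The deficit of a single leaf}

The next lemma is the CMC case of the argument of Reilly and Ros. We keep the remainder terms, as Magnanini-Poggesi \cite{MP} do in Euclidean space.

At a singular point, smoothness refers to the lift to a uniformizing chart. In particular, $|\Rm|$ is bounded on $\Omega_\rho$. The Dirichlet problem on $\Omega_\rho$ is solved by minimizing energy, and the solution is smooth by elliptic regularity in the charts. The divergence theorem holds because a bounded vector field has flux $O(\epsilon^3)$ through the sphere of radius $\epsilon$ about a singular point.

\begin{lemma}\label{l:ros}
For all $\rho > \rho_0$ we have $D(\rho) \geq 0$. If $D(\rho) = 0$, then $g$ is flat on $\Omega_\rho$.
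\end{lemma}

\begin{proof}
Solve $\Delta u = 4$ on $\Omega_\rho$ with $u = 0$ on $\Sigma_\rho$, and put $w = \partial_\nu u$. Then $\int_{\Sigma_\rho} w = 4V$. The tensor $T = \Hess\,u - g$ is trace-free, and $\dvg\,T = d\Delta u + \Ric(\nabla u,\cdot) = 0$. It follows that $\dvg(T(\nabla u,\cdot)) = |T|^2$.

Along $\Sigma_\rho$ we have $\nabla u = w\nu$ and $4 = \Delta u = (\Hess\,u)(\nu,\nu) + 3w/\rho$, so that $T(\nu,\nu) = 3 - 3w/\rho$. By the divergence theorem,
$$\int_{\Omega_\rho}|T|^2 = 3\int_{\Sigma_\rho} \Big(w - \frac{w^2}{\rho}\Big) = 3\int_{\Sigma_\rho}(\rho - w) - \frac{3}{\rho}\int_{\Sigma_\rho}(w-\rho)^2.$$
The first term on the right equals $3(\rho A - 4V) = 12D$. Therefore
\begin{equation}\label{eq:reilly}
12D(\rho) = \int_{\Omega_\rho}|\Hess\,u - g|^2 + \frac{3}{\rho}\int_{\Sigma_\rho}(w-\rho)^2 \geq 0.
\end{equation}

Suppose that $D(\rho) = 0$. Then $w = \rho > 0$, so $-\nabla u$ points inward along $\Sigma_\rho$, and its flow $\psi_t: \Omega_\rho \to \Omega_\rho$ is defined for all $t \geq 0$. Moreover $\Hess\,u = g$, so $\psi_t^*g = e^{-2t}g$. Consequently,
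$$|\Rm|(x) = e^{-2t}\,|\Rm|(\psi_t(x)) \leq e^{-2t}\sup\nolimits_{\Omega_\rho}|\Rm|$$
for all $x \in \Omega_\rho$. Letting $t \to \infty$, we get $\Rm = 0$ on $\Omega_\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By Theorem \ref{th:mono}, $D$ has a finite limit, and $\cV$ exists and equals $-\lim D$. This is part (1). Since $D$ is nondecreasing, Lemma \ref{l:ros} gives
$$0 \leq D(\rho) \leq -\cV \quad\text{for all}\;\,\rho > \rho_0.$$
In particular, $\cV \leq 0$.

If $\cV = 0$, then $D$ vanishes identically, so $M = \bigcup_\rho\Omega_\rho$ is flat by Lemma \ref{l:ros}. A complete connected flat $4$-orbifold is isometric to $\R^4/G$ for a discrete group $G$ of Euclidean isometries \cite[Thm 13.3.10]{Rat}. If $G$ has at least $N$ elements, then the ball of radius $R$ about a fixed point of $\R^4/G$ has volume at most $(N^{-1} + o(1))\vol_{g_0}(B_R(0))$ as $R \to \infty$. Comparing with \eqref{eq:ale}, we see that $G$ is finite, so it fixes a point of $\R^4$. Thus $M$ is a cone, and so it is isometric to its asymptotic cone $\R^4/\Gamma$.

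Conversely, if $M$ is isometric to $\R^4/\Gamma$, then its Euler vector field $X$ satisfies $\nabla X = \mathrm{Id}$. Hence
$$3A = \int_{\Sigma_\rho}\dvg_{\Sigma_\rho}X = \frac{3}{\rho}\int_{\Sigma_\rho} g(X,\nu) = \frac{12}{\rho}V.$$
This says that $D = 0$, and so $\cV = 0$. \hfill $\Box$

\begin{rk}
Integrating the first identity of \eqref{eq:mono} and adding \eqref{eq:reilly}, we can summarize the proof in one formula, valid for each $\rho > \rho_0$:
$$-12\cV = \int_{\Omega_\rho}|\Hess\,u - g|^2 + \frac{3}{\rho}\int_{\Sigma_\rho}(\partial_\nu u-\rho)^2 + 9\int_{M\setminus\Omega_\rho}\frac{|\II_0|^2}{H^2}.$$
In the last integral, $\II_0$ and the mean curvature $H$ refer to the leaf through the given point.
\end{rk}

\begin{rk}
The same proof applies in dimension $n \geq 3$, with $\Gamma \neq \{1\}$ and any decay rate $\tau > n/2$ in \eqref{eq:ale}, provided that $\Ric \geq 0$ and that $r^2|\Ric|$ is integrable on the end. The leaves now have mean curvature $(n-1)/\rho$, Lemma \ref{l:rough} gives $|\II_0| = O(\rho^{-\tau-1})$, and we set
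$$D = \frac{\rho}{n}A - V, \qquad E = \frac{\rho^2}{n-1}\int_{\Sigma_\rho}\big(|\II_0|^2 + \Ric(\nu,\nu)\big)\varphi.$$
Then $E$ is nonnegative and integrable, and \eqref{eq:mono} becomes $D' = E/n$ and $(\rho^{1-n}A)' = -(n-1)\rho^{-n}E$. It follows that
$$0 \leq \rho^n(\rho^{1-n}A - \sigma) \leq (n-1)\int_\rho^\infty E \longrightarrow 0,$$
so \eqref{eq:compare} holds with error $o(1)$. In Lemma \ref{l:ros} one solves $\Delta u = n$. The constants $12$ and $3$ in \eqref{eq:reilly} become $n(n-1)$ and $n-1$, and the first integrand gains the term $\Ric(\nabla u,\nabla u) \geq 0$.
\end{rk}

\section{The renormalized volume in arbitrary ALE coordinates}
\label{sec:coordinates}

\subsection{Proof of Theorem \ref{th:chart}}

In the notation of the proof of Lemma \ref{l:rough}, define
$$Q(\gamma,f) = \frac34\int_{\{r = 1+f\}}\frac{dA_\gamma}{\cH(\gamma,f)} - \vol_\gamma\big(\{\tfrac12 \leq r \leq 1+f\}\big).$$
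This is a $C^2$ function near $(g_0,0)$. Its derivative in $f$ at that point vanishes, since it sends $v$ to
$$\frac34\int_L\Big(v + \frac19(\Delta_L v + 3v)\Big) - \int_L v = 0.$$
As $g_\rho - g_0$ and $f_\rho$ are both $O(\rho^{-4})$, the mean value theorem gives $Q(g_\rho,f_\rho) - Q(g_\rho,0) = O(\rho^{-8})$. After multiplication by $\rho^4$, this becomes
$$D(\rho) = \frac34\int_{S_\rho}\frac1H - \vol_g(U_\rho) + O(\rho^{-4}).$$
Finally, $D(\rho) = -\cV + O(\rho^{-4})$ because $D' = O(\rho^{-5})$. \hfill $\Box$

\subsection{Kronheimer spaces}

Let $(M,g)$ be the Kronheimer space with period point $\zeta$, with the norm $|\zeta|$ normalized as in \cite{BH}, and put $c = |\zeta|^2/\sigma$. We start from the same input as Biquard and Hein, namely Auvray's description of Kronheimer's coordinates \cite[Thm 2.1, Lemma 2.5]{Auv}, in the form quoted in \cite[Sections 2.2.2 and 3.3]{BH}. In these coordinates, $\vol_g(U_\rho) = \sigma\rho^4/4$ for large $\rho$, and $g = g_0 + h_0 + O(r^{-5})$ with the corresponding derivative bounds, where
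$$\tr_{g_0}h_0 = 0, \qquad h_0(\partial_r,\partial_r) = -cr^{-4}.$$

The volume form is thus Euclidean up to a factor $1 + O(r^{-5})$. The unit normal of the coordinate spheres is
$$\frac{\nabla r}{|\nabla r|} = \Big(1 + \frac{c}{2r^4}\Big)\partial_r + Y + O(r^{-5}),$$
where $Y = O(r^{-4})$ is tangent to the spheres. Contracting this field with the volume form and taking its divergence, we obtain on $S_\rho$
$$dA_g = \Big(1 + \frac{c}{2\rho^4} + O(\rho^{-5})\Big)dA_{g_0}, \qquad H = \frac{3}{\rho} - \frac{c}{2\rho^5} + \dvg_{g_0}Y + O(\rho^{-6}).$$
The term $\dvg_{g_0}Y$ integrates to zero against $dA_{g_0}$, so
$$\frac34\int_{S_\rho}\frac1H = \frac{\sigma\rho^4}{4}\Big(1 + \frac{c}{2\rho^4} + \frac{c}{6\rho^4}\Big) + O(\rho^{-1}).$$
Theorem \ref{th:chart} now gives $\cV = -\sigma c/6 = -\frac16|\zeta|^2$, in agreement with \cite{BH}.

\begin{thebibliography}{99}

\bibitem{And} L.~Andersson, \emph{Constant mean curvature foliations of flat space-times}, Comm. Anal. Geom. \textbf{10} (2002), 1125--1150.

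\bibitem{Auv} H.~Auvray, \emph{From ALE to ALF gravitational instantons}, Compos. Math. \textbf{154} (2018), 1159--1221.

\bibitem{BKN} S.~Bando, A.~Kasue, and H.~Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

\bibitem{BP} C.~Bavard and P.~Pansu, \emph{Sur le volume minimal de $\mathbf{R}^2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 479--490.

\bibitem{BH} O.~Biquard and H.-J.~Hein, \emph{The renormalized volume of a $4$-dimensional Ricci-flat ALE space}, J. Differential Geom. \textbf{123} (2023), 411--429; arXiv:1901.03647.

\bibitem{Bray} H.~Bray, \emph{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, Ph.D. thesis, Stanford University, 1997.

\bibitem{CEV} O.~Chodosh, M.~Eichmair, and A.~Volkmann, \emph{Isoperimetric structure of asymptotically conical manifolds}, J. Differential Geom. \textbf{105} (2017), 1--19; arXiv:1503.05181.

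\bibitem{EH} T.~Eguchi and A.~Hanson, \emph{Asymptotically flat self-dual solutions to Euclidean gravity}, Phys. Lett. B \textbf{74} (1978), 249--251.

\bibitem{FM} A.~Fischer and V.~Moncrief, \emph{Hamiltonian reduction and perturbations of continuously self-similar $(n+1)$-dimensional Einstein vacuum spacetimes}, Classical Quantum Gravity \textbf{19} (2002), 5557--5589.

\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{Kro1} P.~Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem{Kro2} P.~Kronheimer, \emph{A Torelli-type theorem for gravitational instantons}, J. Differential Geom. \textbf{29} (1989), 685--697.

\bibitem{MP} R.~Magnanini and G.~Poggesi, \emph{On the stability for Alexandrov's soap bubble theorem}, J. Anal. Math. \textbf{139} (2019), 179--205.

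\bibitem{Ozu} T.~Ozuch, \emph{Integrability of Einstein deformations and desingularizations}, Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2105.13193.

\bibitem{Rat} J.~Ratcliffe, \emph{Foundations of hyperbolic manifolds}, 2nd ed., Graduate Texts in Mathematics, vol.~149, Springer, 2006.

\bibitem{Rei} R.~Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{Ros} A.~Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{WY} B.~Wang and H.~Yin, \emph{Curvature at the infinity of asymptotically flat Einstein manifold}, arXiv:2508.16288.

\bibitem{Yao} Y.~Yao, \emph{Resolution of compact Einstein orbifolds in general dimensions}, arXiv:2603.14929.

\end{thebibliography}

\end{document}
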